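\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\operatorname{Id}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

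\title{Killing spinors on homogeneous spaces\\ beyond the pseudo-Iwasawa condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conti, Rossi and Segnan Dalmasso have classified the pseudo-Iwasawa solvmanifolds that carry a Killing spinor. They form a single family, whose only Einstein members have constant curvature.

We show that, in every signature, the same classification holds for arbitrary Lie groups and homogeneous spaces, provided that there is one non-null transvection orthogonal to the derived algebra. It also holds for spin$^c$ Killing spinors.

In Lorentzian signature we remove all structural assumptions, and classify the locally homogeneous manifolds with a Killing spinor in every dimension. Up to scale and local isometry, they are de Sitter and anti-de Sitter space, the Einstein-Sasaki manifolds over homogeneous bounded domains, and two explicit families of Siklos waves.
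\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C27; \emph{Secondary} 53C30, 53C50, 53C25.}
\footnotetext{\emph{Keywords}: Killing spinor, homogeneous Lorentzian manifold, solvmanifold, Siklos wave.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

Let $(M,g)$ be a pseudo-Riemannian spin manifold of dimension $n$. A nonzero spinor field $\psi$ is called a Killing spinor if there is a constant $\lambda\in\C\setminus\{0\}$ such that
\begin{equation}\label{eqn:killing}
\nabla_X\psi=\lambda X\cdot\psi
\end{equation}
for all tangent vectors $X$. In this situation the image of $\Ric-4(n-1)\lambda^2\id$ is totally isotropic and the scalar curvature equals $4n(n-1)\lambda^2$ (\cite{BFGK}, \cite[Proposition~2.1]{Leitner}). Hence $\lambda$ is real or imaginary, and a definite metric is Einstein, whereas an indefinite one need not be.

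Complete Riemannian manifolds with a Killing spinor were described by B\"ar \cite{Bar} for $\lambda$ real and by Baum \cite{Baum89} for $\lambda$ imaginary. In Lorentzian signature there are local structure theorems, due to Bohle \cite{Bohle} and Leitner \cite{Leitner}; see also \cite{Baum00,ACL}, and \cite{AranedaMurcia} for dimension four. The resulting metrics depend on arbitrary functions, and it is natural to ask which ones are homogeneous.

For indefinite homogeneous metrics, the closest earlier result is due to Conti, Rossi and Segnan Dalmasso \cite{CRS}. A solvable Lie group with a left-invariant metric is \emph{standard} if its Lie algebra is the orthogonal sum of a nilpotent ideal and an abelian subalgebra $\lie a\neq0$, and \emph{pseudo-Iwasawa} if in addition $\ad\lie a$ consists of self-adjoint maps. By \cite[Theorem~4.5]{CRS}, a pseudo-Iwasawa solvmanifold with a Killing spinor belongs to an explicit family $\tilde G^{a,k}$, recalled in Section~\ref{sec:transvection}. Other solvmanifolds with a Killing spinor are known to exist (\cite{CRS23}). Left-invariant Killing spinors on unimodular Riemannian or Lorentzian Lie groups have been classified in dimensions three and four (\cite{CRS25}).

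We strengthen \cite[Theorem~4.5]{CRS} in two directions. In Section~\ref{sec:transvection} the signature is arbitrary. We show that the conclusion holds for any Lie group whose Lie algebra contains a single non-null vector $e_0$, orthogonal to the derived algebra, with $\ad e_0$ self-adjoint (Corollary~\ref{cor:groups}). This follows from a statement on homogeneous spaces with arbitrary isotropy, in which \eqref{eqn:killing} may be twisted by any connection on a complex line bundle (Theorem~\ref{thm:transvection}). In particular, spin$^c$ Killing spinors are covered.

In Lorentzian signature we assume nothing except local homogeneity. In Section~\ref{sec:construction} we describe the examples. They are the Einstein-Sasaki manifolds fibred over homogeneous bounded domains, and the Siklos metrics
\[
z^{-2}\bigl(2\,du\,dv+H\,du^2+|dx|^2+dz^2\bigr),\qquad x\in\R^{n-3},
\]
with
\[
H=\pm z^s,\qquad H=\pm\log z,\qquad\text{or}\qquad H=\langle e^{uF}Be^{-uF}x,x\rangle+\gamma z^2,
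\]
where $B$ is symmetric and $F$ skew-symmetric. In Section~\ref{sec:proof} we prove our main theorem: apart from the spaces of constant curvature, there are no others (Theorem~\ref{thm:main}). The pseudo-Iwasawa condition only detects constant curvature and $H=\pm\log z$. By contrast, the full list contains Einstein metrics of nonconstant curvature in every dimension $n\geq4$.

The constructions behind the examples are known; what is new is that the list is exhaustive. The symmetries of four-dimensional Siklos metrics were analysed in \cite{Siklos}, the profile $z^{n-1}$ gives the Kaigorodov metrics of \cite{CLP}, and the quadratic profiles are those of homogeneous plane waves (\cite{BlauOLoughlin}). Like \cite{Bar,Leitner,ACL}, we use parallel objects on the cone. The main additional ingredients are two rigidity statements for homogeneous metrics (Lemmas~\ref{lemma:rigidity} and~\ref{lemma:screen}) and the determination of the homogeneous profiles in every dimension (Lemma~\ref{lemma:profile}). In the remaining indefinite signatures, we do not obtain a classification without the hypothesis of Section~\ref{sec:transvection}.

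\section{Killing fields and the cone connection}
\label{sec:cone}
In this section we fix notation, prove a rigidity lemma for the cone over a locally homogeneous manifold, and recall the properties of the Dirac current.

Manifolds are connected and have dimension at least two. We call $(M,g)$ \emph{locally homogeneous} if every tangent vector extends to a locally defined Killing field; any two points then have isometric neighbourhoods. Our arguments are local, so we will freely replace $M$ with a small contractible open subset. No spinor is assumed to be invariant.

Our conventions are
\[
v\cdot v=-g(v,v),\qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},
\]
and $R(X,Y,Z,T)=g(R(X,Y)Z,T)$. If $\{e_j\}$ is an orthonormal basis and $\epsilon_j=g(e_j,e_j)$, a skew-adjoint map $A$ acts on spinors as $\sigma(A)=\frac14\sum_j\epsilon_je_j\cdot Ae_j$. In the Clifford algebra,
\begin{equation}\label{eqn:clifford}
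[\sigma(A),Z]=AZ,\qquad [X\cdot Y-Y\cdot X,Z]=4g(X,Z)Y-4g(Y,Z)X.
\end{equation}
For a Killing field $K$ we write $A_K=\nabla K$. Recall that $K$ is determined by the values of $K$ and $A_K$ at one point, and that Killing fields $K,L,J$ satisfy
\begin{gather}
R(K,L)=A_{[K,L]}+[A_K,A_L],\label{eqn:kostant}\\
2g(\nabla_KL,J)=g([K,L],J)+g([K,J],L)+g([L,J],K).\label{eqn:koszul}
\end{gather}

Given $\kappa=\pm1$, let $E=TM\oplus\R\nu$, with the scalar product $\langle\,,\rangle$ extending $g$ for which $\nu\perp TM$ and $\langle\nu,\nu\rangle=\kappa$. The formulae
\[
D_XY=\nabla_XY-\kappa g(X,Y)\nu,\qquad D_X\nu=X
\]
define a metric connection on $E$, namely the restriction to $M$ of the Levi-Civita connection of the cone. Its curvature annihilates $\nu$, and on $TM$ it is given by
\[
W(X,Y)Z=R(X,Y)Z-\kappa\bigl(g(Y,Z)X-g(X,Z)Y\bigr).
\]
The tensor $W$ has the symmetries of $R$, satisfies the second Bianchi identity, and vanishes precisely when $g$ has constant curvature $\kappa$. We set
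\[
S=\operatorname{Span}\{W(X,Y)Z\},\qquad \cN=\{X\in TM\mid W(X,\cdot)=0\}=S^\perp\cap TM.
\]
If $M$ is locally homogeneous, the rank and signature of $S$ are constant.

\begin{lemma}\label{lemma:rigidity}
A parallel self-adjoint endomorphism $B$ of $E$ is a constant multiple of the identity in each of the following cases:
\begin{enumerate}
\item $\langle B\nu,\nu\rangle$ is constant;
\item $M$ is locally homogeneous, and $S$ is nonzero and positive definite.
\end{enumerate}
In the second case, $E$ has no nonzero parallel section.
\end{lemma}
\begin{proof}
Write $B\nu=Y+h\nu$. Since $X\langle B\nu,\nu\rangle=2g(X,Y)$, in the first case $Y=0$ and $BX=D_X(h\nu)=hX$. It remains to show that $h$ is constant in the second case.

The tangential part of $BX=D_X(B\nu)$ shows that $C=\nabla Y$ is the tangential part of $B-h\id$; in particular, $C$ is self-adjoint. As $B$ commutes with each $W(X,X')$, it preserves $S$, and $Y$ lies in $\cN$. Therefore, $C$ preserves the splitting $TM=S\oplus\cN$ and commutes with each $W(X,X')$. By pair symmetry, $W(CX,X')=W(X,CX')$. Differentiating $W(Y,\cdot)=0$ and using the second Bianchi identity, we find
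\[
(\nabla_YW)(X,X')=-W(CX,X')-W(X,CX')=-2W(CX,X').
\]
Define $Q$ by $g(QX,X')=g(\iota_XW,\iota_{X'}W)$, so that $\nabla_YQ=-2(QC+CQ)$. The functions $\Tr Q^j$ are constant by homogeneity, hence $\Tr(CQ^j)=0$ for all $j\geq1$.

Now $Q$ is positive definite on $S$ and zero on $\cN$, so the projection onto $S$ is a polynomial in $Q$ without constant term. Thus $\Tr(C|_S)=0$, i.e.
\[
h\dim S=\Tr(B|_S).
\]
The eigenvalues of $B$ are constant, so the right-hand side takes finitely many values, and $h$ is constant.

Finally, a nonzero parallel section $e$ would give a parallel self-adjoint endomorphism $\langle e,\cdot\rangle e$ of rank one.
\end{proof}

\begin{remark}
If $g$ is Riemannian and $\lambda=i/2$, then $f=|\psi|^2$ satisfies $\nabla df=fg$, so $\grad f-f\nu$ is parallel for $\kappa=-1$. For $M$ locally homogeneous, Lemma~\ref{lemma:rigidity} forces $W=0$. This is a local version of \cite[Corollary~1.3]{CRS}.
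\end{remark}

Suppose now that $g$ has signature $(-,+,\dotsc,+)$. The spinor bundle has a parallel indefinite Hermitian product $(\,,)$ for which Clifford multiplication by vectors is self-adjoint. The \emph{Dirac current} $V$ of $\psi$ is defined by $g(V,X)=-(X\cdot\psi,\psi)$. Where $\psi\neq0$, it is nonzero, causal and future-pointing (see \cite{Baum00} and \cite[Section~2]{Leitner}). Consequently, the form $\varphi\mapsto(V\cdot\varphi,\varphi)$ is positive semidefinite, and therefore
\begin{equation}\label{eqn:nullcurrent}
g(V,V)=0\quad\Longrightarrow\quad V\cdot\psi=0.
\end{equation}
The following is well known (see \cite{Bohle,Leitner}); we include the proof to fix the signs.

\begin{lemma}\label{lemma:current}
Let $\psi$ be a Killing spinor on a Lorentzian manifold, scaled so that $\kappa=4\lambda^2=\pm1$. If $\kappa=1$, then $V-2\lambda(\psi,\psi)\nu$ is a parallel section of $E$. If $\kappa=-1$, then $V$ is Killing and
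\[
\alpha\nu=V,\qquad \alpha X=\nabla_XV+g(V,X)\nu
\]
defines a parallel skew-adjoint endomorphism of $E$. In both cases, $V$ lies in $\cN$.
\end{lemma}
\begin{proof}
If $\lambda$ is real, \eqref{eqn:killing} gives $d(\psi,\psi)=-2\lambda V^\flat$ and $\nabla V=2\lambda(\psi,\psi)\id$, which is the first claim. If $\lambda$ is imaginary, then
\[
g(\nabla_XV,Y)=\lambda\bigl((X\cdot Y-Y\cdot X)\cdot\psi,\psi\bigr),
\]
so $V$ is Killing. Differentiating again and using \eqref{eqn:clifford}, we get
\begin{equation}\label{eqn:special}
(\nabla_ZA_V)X=g(X,Z)V-g(V,X)Z,
\end{equation}
which is equivalent to $D\alpha=0$. The last claim holds because the curvature of $D$ annihilates $\nu$ and parallel sections, and commutes with $\alpha$.
\end{proof}

\section{Killing spinors in the presence of a transvection}
\label{sec:transvection}
In this section we extend the classification of \cite{CRS} in arbitrary signature.

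Let $T$ be an abelian Lie algebra with a scalar product, let $a\in\R\setminus\{0\}$, and let $f$ be a self-adjoint endomorphism of $T$ of rank $k$ with $f^2=0$. The solvmanifold $\tilde G^{a,k}$ is the simply connected group whose Lie algebra is the orthogonal semidirect product $T\rtimes\R e_0$, with $g(e_0,e_0)=\epsilon_0=\pm1$ and $-\ad e_0=a\id+f$ on $T$. It has trivial centre, it admits Killing spinors with $4\lambda^2=-\epsilon_0a^2$, and it is Einstein only for $k=0$, when the curvature is constant (\cite[Sections~3--4]{CRS}).

Throughout the section, $\g$ is a Lie algebra of Killing fields on $M$ that spans every tangent space. We assume that there are $K_0\in\g$ and $p\in M$ such that, setting $e_0=(K_0)_p$,
\begin{equation}\label{eqn:transvection}
g(e_0,e_0)=\epsilon_0=\pm1,\qquad (\nabla K_0)_p=0,\qquad g(e_0,[\g,\g]_p)=0.
\end{equation}
The second condition says that $K_0$ is an infinitesimal transvection at $p$. We also assume that the equation
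\begin{equation}\label{eqn:twisted}
\nabla_X\psi=\lambda X\cdot\psi+\beta(X)\psi
\end{equation}
has a nonzero solution, where $\lambda\in\C\setminus\{0\}$ and $\beta$ is any complex one-form. A spin$^c$ Killing spinor is locally a solution of \eqref{eqn:twisted} with $\beta$ imaginary, and $d\beta$ is then proportional to the curvature of the auxiliary line bundle.

Solutions of \eqref{eqn:twisted} are parallel for a connection, so they are determined by their values at $p$. These values form a nonzero space $\cK$. For $K\in\g$, let $\rho(K)$ be the value at $p$ of $\sigma(A_K)-\lambda K$.

\begin{lemma}\label{lemma:projective}
The form $d\beta$ is $\g$-invariant, and each $\rho(K)$ preserves $\cK$. Moreover, as operators on $\cK$,
\begin{equation}\label{eqn:projective}
d\beta(K,L)=\sigma(R(K,L))+\lambda^2(K\cdot L-L\cdot K)=\rho([K,L])+[\rho(K),\rho(L)].
\end{equation}
\end{lemma}
\begin{proof}
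The middle term in \eqref{eqn:projective} is the curvature $R^\cD$ of the connection $\cD_X=\nabla_X-\lambda X\cdot{}$. The first equality follows from $\cD\psi=\beta\otimes\psi$, and the second from \eqref{eqn:clifford} and \eqref{eqn:kostant}.

The local flow $\Phi_t$ of $K$ lifts to spinors and preserves $\cD$. Thus, at each point, $(\Phi_t^*d\beta)(X,Y)$ is an eigenvalue of $R^\cD(X,Y)$ for all small $t$, and so it is independent of $t$. Hence $\Lie_Kd\beta=0$, and $\Lie_K\beta=dh$ for some function $h$.

The Lie derivative of spinors is $\Lie_K=\nabla_K-\sigma(A_K)$ (\cite{Kosmann}). If $\psi$ solves \eqref{eqn:twisted}, then $\cD\Lie_K\psi=dh\otimes\psi+\beta\otimes\Lie_K\psi$, so $\Lie_K\psi-h\psi$ is again a solution. Its value at $p$ is $(\beta(K)-h-\rho(K))\psi_p$, whence $\rho(K)\psi_p\in\cK$.
\end{proof}

Since $\rho(K_0)=-\lambda e_0$, we can fix a nonzero $\psi_0\in\cK$ with $e_0\cdot\psi_0=\mu\psi_0$. Set
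\[
a=2\lambda\mu,\qquad T=e_0^\perp\subset T_pM,
\]
so that $\mu^2=-\epsilon_0$ and $a^2=-4\epsilon_0\lambda^2$. The eigenvalue argument in the next lemma follows \cite[Lemmas~4.2--4.3]{CRS}; an extra step is needed to deal with the isotropy.

\begin{lemma}\label{lemma:abelian}
The space $\lie m=[K_0,\g]$ is an abelian subalgebra, which evaluation at $p$ maps isomorphically onto $T$. Under this isomorphism, $\ad K_0$ corresponds to a self-adjoint map $\phi$ such that
\begin{equation}\label{eqn:phisquared}
(\phi^2-a^2)v\cdot\psi_0=0\quad\text{for all } v\in T^\C,\qquad (\phi^2-a^2)^2=0.
\end{equation}
If $L_v\in\lie m$ has value $v$ at $p$, then $\rho(L_v)=-\frac12\epsilon_0\,\phi v\cdot e_0-\lambda v$.
\end{lemma}
\begin{proof}
All tensors are evaluated at $p$. By \eqref{eqn:transvection}, for $K,L\in\g$ we have $[K_0,K]_p=A_Ke_0$ and
\[
0=g([K,L],e_0)=g(A_Ke_0,L)-g(K,A_Le_0).
\]
Hence $[K_0,K]_p=A_Ke_0=\phi(K_p)$ for a self-adjoint map $\phi$, which annihilates $e_0$ and preserves $T$. By \eqref{eqn:kostant}, $R(e_0,K)=A_{[K_0,K]}$. This shows that $K_0$ commutes with the isotropy algebra $\lie h=\{K\in\g\mid K_p=0\}$, and that $R(e_0,v)e_0=\phi^2v$.

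By \eqref{eqn:projective}, $R^\cD(e_0,v)$ is a scalar on $\cK$, so its commutator with $e_0$ annihilates $\cK$. For $v\in T$, this commutator equals $\phi^2v+4\epsilon_0\lambda^2v$ by \eqref{eqn:clifford}. Thus, the self-adjoint map $\phi^2-a^2$ of $T^\C$ takes values in the annihilator of $\psi_0$, which is totally isotropic. This proves \eqref{eqn:phisquared}. In particular, $T^\C=T_+\oplus T_-$, where $T_\pm$ is the generalized eigenspace of $\pm a$. These two spaces are orthogonal, hence nondegenerate.

On the ideal $\lie n=\{K\in\g\mid K_p\in T\}$, the derivation $\ad K_0$ annihilates $\lie h$ and induces the invertible map $\phi$ on $\lie n/\lie h=T$. Therefore, $\lie n=\lie h\oplus\lie m$ and $\lie m^\C=\lie m_+\oplus\lie m_-$, with $\lie m_\pm\cong T_\pm$. Adding eigenvalues, we find
\[
[\lie m_\pm,\lie m_\pm]=0,\qquad [\lie m_+,\lie m_-]\subseteq\lie h^\C.
\]
Now \eqref{eqn:koszul} gives $g(A_{L_v}T,T)=0$. Since $A_{L_v}e_0=\phi v$, we obtain $\sigma(A_{L_v})=\frac12\epsilon_0e_0\cdot\phi v$, and the formula for $\rho(L_v)$ follows. Moreover, for $x,y\in T$,
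\[
g([A_{L_v},A_{L_w}]x,y)=\epsilon_0\bigl(g(\phi v,x)g(\phi w,y)-g(\phi w,x)g(\phi v,y)\bigr).
\]
Like $R$, this expression is symmetric in the pairs $(v,w)$ and $(x,y)$, so \eqref{eqn:kostant} yields
\[
g(A_{[L_v,L_w]}x,y)=g(A_{[L_x,L_y]}v,w).
\]
For $J\in\lie h$, the map $A_J$ is induced by $-\ad J$; hence it annihilates $e_0$, commutes with $\phi$ and preserves $T_\pm$. Thus, the right-hand side vanishes for $v\in T_+$, $w\in T_-$. It follows that $[L_v,L_w]$ vanishes at $p$ together with its derivative, so $[\lie m_+,\lie m_-]=0$.
\end{proof}

\begin{theorem}\label{thm:transvection}
Let $(M,g)$ be a pseudo-Riemannian manifold with a transitive Lie algebra of Killing fields satisfying \eqref{eqn:transvection}. If \eqref{eqn:twisted} has a nonzero solution, then $M$ is locally isometric to some $\tilde G^{a,k}$ with $a^2=-4\epsilon_0\lambda^2$, and $d\beta=0$. In particular, every solution is locally a Killing spinor multiplied by a function.
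\end{theorem}
\begin{proof}
The subalgebra $\lie s=\lie m\rtimes\R K_0$ is mapped isomorphically onto $T_pM$. So $M$ is locally isometric to a Lie group with metric Lie algebra $T\rtimes\R e_0$, where $-\ad e_0=\phi$.

Each $\rho(L_v)$ anticommutes with $e_0$, and is therefore traceless on $\cK$. Taking the trace of \eqref{eqn:projective} with $K,L\in\lie s$ gives $d\beta_p=0$, and $d\beta=0$ by invariance.

On the $\pm\mu$-eigenspace of $e_0$, $\rho(L_v)$ acts as $\mp\frac12\epsilon_0\mu(\phi\mp a)v$. By \eqref{eqn:projective}, the $\rho(L_v)$ commute on $\cK$, so
\[
(\phi+a)v\cdot(\phi-a)w\cdot\psi_0=(\phi+a)w\cdot(\phi-a)v\cdot\psi_0.
\]
Take $v\in T_+$ and $w\in T_-$. Then $(\phi-a)v$ lies in the image of $\phi^2-a^2$, so the right-hand side is zero by \eqref{eqn:phisquared}. Since $\phi\pm a$ is invertible on $T_\pm$, we obtain $T_+\cdot T_-\cdot\psi_0=0$. Non-null vectors act invertibly on spinors, so one of the nondegenerate spaces $T_\pm$ is zero.

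Thus, $\phi$ has a single eigenvalue on $T$, necessarily real. Changing the sign of $a$ if needed, we can write $\phi=a\id+f$, and $f^2=0$ by \eqref{eqn:phisquared}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ be a connected Lie group with a left-invariant metric. Suppose that its Lie algebra contains a non-null vector $e_0$, orthogonal to the derived algebra, such that $\ad e_0$ is self-adjoint. If $G$ admits a Killing spinor or a spin$^c$ Killing spinor, then it is isometrically isomorphic to some $\tilde G^{a,k}$, and in the spin$^c$ case the auxiliary connection is flat.
\end{corollary}
\begin{proof}
Normalize $e_0$, and let $\g$ consist of the right-invariant fields. By \eqref{eqn:koszul}, condition \eqref{eqn:transvection} holds at the identity. Here $\lie h=0$, so $\g=\lie s$, and $G$ has the metric Lie algebra of some $\tilde G^{a,k}$. The latter is simply connected with trivial centre, so it is isomorphic to $G$.
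\end{proof}

On a pseudo-Iwasawa solvmanifold, any non-null vector of $\lie a$ satisfies the hypothesis. Thus, Corollary~\ref{cor:groups} contains the classification of metrics in \cite[Theorem~4.5]{CRS}.

\section{Homogeneous Lorentzian manifolds with a Killing spinor}
\label{sec:construction}
In this section we describe the manifolds that appear in the main theorem.

Let $\cB\subset\C^r$ be a homogeneous bounded domain; it is contractible by \cite{VGP}. Let $h$ be the multiple of the Bergman metric with $\ric_h=-2(r+1)h$, let $\omega$ be its K\"ahler form, and choose $\vartheta$ with $d\vartheta=2\omega$. We set
\[
M_\cB=\bigl(\cB\times\R,\ h-(dt+\vartheta)^2\bigr).
\]
An automorphism of $\cB$ changes $\vartheta$ by an exact form, so it lifts to an isometry. Together with the translations in $t$, these lifts act transitively. The manifold $M_\cB$ is a simply connected Lorentzian Einstein-Sasaki manifold, and every such manifold admits a Killing spinor with $\lambda$ imaginary (\cite{Baum00}; see also \cite{Leitner}). When $\cB$ is a ball, $M_\cB$ is locally anti-de Sitter space.

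Now let $m=n-3\geq0$. On the half-space $\{z>0\}\subset\R^n$, with coordinates $u$, $v$ and $y=(x,z)\in\R^m\times\R_+$, a function $H(u,y)$ defines the \emph{Siklos metric}
\[
g_H=z^{-2}\hat g_H,\qquad \hat g_H=2\,du\,dv+H\,du^2+|dy|^2.
\]
We write $\partial_i$ for $\partial/\partial y_i$ and $N=z\partial_z$. The Levi-Civita connection of $\hat g_H$ satisfies
\[
\hat\nabla\partial_v=0,\qquad \hat\nabla\partial_i=\tfrac12\partial_iH\,du\otimes\partial_v.
\]
Take $\kappa=-1$. The formula for a conformal change of metric shows that, up to symmetries, the only nonzero components of $W$ for $g_H$ are
\begin{equation}\label{eqn:Wsiklos}
W(\partial_i,\partial_u,\partial_u,\partial_j)=-\frac1{2z^2}\Bigl(\partial_i\partial_jH-\frac{\partial_zH}z\,\delta_{ij}\Bigr).
\end{equation}
In particular, $g_H$ is Einstein if and only if this matrix is traceless. The next statement is known (see \cite{Siklos,CLP} and \cite[Proposition~4.10]{HirschZhang}).

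\begin{lemma}\label{lemma:siklosspinors}
Let $\lambda=\pm i/2$. Any spinor $\psi$ at a point such that
\begin{equation}\label{eqn:projections}
\partial_v\cdot\psi=0,\qquad N\cdot\psi=2\lambda\psi
\end{equation}
extends to a Killing spinor for $g_H$ with constant $\lambda$. If $n\geq4$, these spinors form a space of dimension $2^{[n/2]-2}$ for each sign. If $n=3$, the dimension is one for one sign and zero for the other.
\end{lemma}
\begin{proof}
In the frame $\partial_v,\partial_i,\partial_u-\frac12H\partial_v$, the spin connection form of $\hat g_H$ takes values in the span of the $\partial_i\cdot\partial_v$. So a constant spinor $\hat\psi$ annihilated by $\partial_v$ is parallel. Under the usual identification of the spinor bundles,
\[
\nabla_X=\hat\nabla_X+\tfrac12X\cdot N+\tfrac12g_H(X,N).
\]
Hence $\psi=z^{-1/2}\hat\psi$ satisfies $\nabla_X\psi=\frac12X\cdot N\cdot\psi$, and the first claim follows. The kernel of $\partial_v$ has dimension $2^{[n/2]-1}$ and is preserved by $N$. If $n\geq4$, multiplication by $\partial/\partial x_1$ interchanges the two eigenspaces of $N$ in this kernel.
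\end{proof}

We will be concerned with the profiles
\begin{gather}
H=\pm z^s\quad(s\in\R\setminus\{0,2\}),\qquad H=\pm\log z,\label{eqn:power}\\
H=\langle B(u)x,x\rangle+\gamma z^2,\qquad B(u)=e^{uF}Be^{-uF},\label{eqn:quadratic}
\end{gather}
where $\gamma\in\R$, $F\in\lie{so}(m)$, and $B\neq\gamma\id$ is a symmetric $m\times m$ matrix. In particular, \eqref{eqn:quadratic} requires $n\geq4$.

\begin{proposition}\label{prop:examples}
For $H$ as in \eqref{eqn:power} or \eqref{eqn:quadratic}, the metric $g_H$ is homogeneous and does not have constant curvature. It is Einstein if and only if $H=\pm z^{n-1}$ with $n\geq4$, or $H$ has the form \eqref{eqn:quadratic} with $\Tr B=(n-3)\gamma$.
\end{proposition}
\begin{proof}
In case \eqref{eqn:power}, the metric is invariant under translations in $u,v,x$. For $c>0$, it is also invariant under the map that takes $(u,v,y)$ to
\[
(c^{1-s/2}u,\ c^{1+s/2}v,\ cy),\qquad\text{respectively}\qquad \bigl(cu,\ c(v\mp\tfrac12u\log c),\ cy\bigr).
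\]
In case \eqref{eqn:quadratic}, it is invariant under translations in $v$ and the maps that take $(u,v,x,z)$ to
\[
(u,c^2v,cx,cz),\qquad (u+t,v,e^{tF}x,z),\qquad \bigl(u,v-\langle w',x+\tfrac12w\rangle,x+w,z\bigr),
\]
where $w(u)$ is any solution of $w''=B(u)w$. In each case these isometries generate a transitive group.

The matrix \eqref{eqn:Wsiklos} is a nonzero multiple of $\diag(I_m,2-s)$ in case \eqref{eqn:power}, with $s=0$ for the logarithm. In case \eqref{eqn:quadratic}, it is a nonzero multiple of $\diag(B(u)-\gamma I_m,0)$. The remaining claims follow.
\end{proof}

\begin{remark}
Setting $z=e^t$ and rescaling $u,v$, one sees that the profiles $\pm\log z$ give the Lorentzian solvmanifolds $\tilde G^{1,1}$ of \cite{CRS}. The profiles $\pm z^s$ give standard solvmanifolds, which satisfy the first and third conditions in \eqref{eqn:transvection}. The Einstein case $s=n-1$ shows that the second condition cannot be dropped from Theorem~\ref{thm:transvection}.

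The third condition cannot be dropped either. If $\cB$ is the bidisc, $M_\cB$ is Einstein of nonconstant curvature, and a suitable combination of $\partial_t$ with a lift of the scalar rotation of $\cB$ is a timelike transvection at the points above the origin.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}
In this section we prove that the examples of Section~\ref{sec:construction}, together with the spaces of constant curvature, exhaust the Lorentzian case.

In the lemmas below, $(M,g)$ is a locally homogeneous Lorentzian manifold of dimension $n\geq3$, with a Killing spinor $\psi$ whose Dirac current is $V$. We scale the metric so that $\kappa=4\lambda^2=\pm1$, and we assume that $W\neq0$.

\begin{lemma}\label{lemma:dichotomy}
We have $\kappa=-1$, and one of the following holds:
\begin{itemize}
\item[(a)] $S$ is positive definite and, up to rescaling $\psi$, $\alpha^2=-\id$;
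\item[(b)] $V$ is null, it spans the only causal line in $\cN$, and $\alpha^2=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $S$ is positive definite. By Lemma~\ref{lemma:rigidity}, $E$ has no nonzero parallel section, so $\kappa=-1$ by Lemma~\ref{lemma:current}. Moreover, $\alpha^2=c\id$, where $c=g(V,V)\leq0$. If $c=0$, then $P=\im\alpha$ is a nonzero, totally isotropic parallel subbundle, and $W(X,Y)P\subseteq P\cap S=0$. Then $P$ is flat and has nonzero parallel sections, a contradiction. Thus (a) holds.

If $S$ is not positive definite, $\cN$ contains no timelike vector, hence no two independent null vectors. So $V$ is null and spans the only causal line in $\cN$. If $\kappa=1$, the parallel section of Lemma~\ref{lemma:current} has constant square length $(\psi,\psi)^2$, contradicting $d(\psi,\psi)=-2\lambda V^\flat\neq0$. Thus $\kappa=-1$ and $\langle\alpha^2\nu,\nu\rangle=0$, and the first case of Lemma~\ref{lemma:rigidity} gives $\alpha^2=0$.
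\end{proof}

\begin{lemma}\label{lemma:sasaki}
In case (a), $M$ is locally isometric to some $M_\cB$.
\end{lemma}
\begin{proof}
The image of $\Ric+(n-1)\id$ is totally isotropic and contained in $S$, so $g$ is Einstein. The condition $\alpha^2=-\id$ says that $g(V,V)=-1$, $A_VV=0$, and $A_V^2=-\id$ on $V^\perp$. Together with \eqref{eqn:special}, this means that $V$ is the Reeb field of a Lorentzian Sasaki structure. The local quotient by $V$ is therefore a K\"ahler manifold $(M_0,h,J,\omega)$, with
\begin{equation}\label{eqn:sasaki}
g=h-(V^\flat)^2,\qquad dV^\flat=2\omega,\qquad \ric_h=-(n+1)h.
\end{equation}

We claim that a parallel skew-adjoint endomorphism $\alpha'$ of $E$, defined on a connected open set, is a multiple of $\alpha$. By Lemma~\ref{lemma:rigidity}, $\alpha\alpha'+\alpha'\alpha$ is a constant scalar; adding a multiple of $\alpha$ to $\alpha'$, we may assume that it is zero. Likewise, $(\alpha')^2=c\id$, and $c\leq0$ because $\alpha'$ preserves the Euclidean space $S\neq0$. The tangent vector $\alpha'\nu$ has square length $c$ and is orthogonal to the timelike vector $V=\alpha\nu$. Hence $\alpha'\nu=0$, and $\alpha'X=D_X(\alpha'\nu)=0$, proving the claim. It follows that local isometries preserve $V$ up to sign, so $(M_0,h)$ is locally homogeneous.

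A locally homogeneous Riemannian manifold with nonpositive Ricci tensor is locally isometric to a homogeneous one (\cite{Spiro}). We take the latter simply connected, so that $J$ extends to it by analyticity. No de Rham factor is Ricci-flat, so there are only finitely many parallel orthogonal complex structures, and the identity component of the isometry group preserves $J$.

A homogeneous K\"ahler manifold with negative definite Ricci tensor is biholomorphic to a homogeneous bounded domain $\cB$ (see \cite{Nakajima}). The volume form of $h$ and the Bergman kernel form are invariant under a transitive group, hence proportional. So $\ric_h$, and with it $h$, is a multiple of the Bergman metric. Finally, \eqref{eqn:sasaki} determines $g$ up to local isometry.
\end{proof}

For case (b), we will need an algebraic fact.

\begin{lemma}\label{lemma:algebraic}
Let $C\colon\R^m\to\lie{so}(m)$ be a linear map such that $[C_a,C_b]=C_{C_ab}$ and the cyclic sum of $\langle C_ab,c\rangle$ vanishes, for all $a,b,c\in\R^m$. Then $C=0$.
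\end{lemma}
\begin{proof}
Define a symmetric map $Q$ by $\langle Qa,b\rangle=-\Tr(C_aC_b)$. Then
\[
\langle QC_ab,c\rangle=-\Tr([C_a,C_b]C_c)
\]
is alternating in $a,b,c$. In particular $QC_a$ is skew-symmetric, so $Q$ commutes with $C_a$.

Suppose that $\langle C_ab,c\rangle\neq0$ for some eigenvectors $a,b,c$ of $Q$. Then $b$ and $c$ have the same eigenvalue. A second term of the cyclic sum must be nonzero, so $a$ has this eigenvalue too, and the eigenvalue is positive because $C_a\neq0$. The alternating property now shows that the three terms of the cyclic sum are equal, a contradiction.
\end{proof}

Assume from now on that (b) holds. The parallel subbundle $P=\im\alpha$ is totally isotropic and has even, positive rank. Since $E$ has index two, $P$ has rank two. It is not contained in $TM$, so it is spanned by $V$ and $\nu+N$, where $N$ is a unit spacelike field orthogonal to $V$. As $\alpha$ lies in $\Lambda^2P$ and $\alpha\nu=V$, we find
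\begin{equation}\label{eqn:nablaV}
\nabla_XV=g(V,X)N-g(N,X)V.
\end{equation}
Local isometries preserve the line $\R V$, which is determined by $\cN$. They rescale $V$ by a constant, because proportional Killing fields differ by a constant factor. By \eqref{eqn:nablaV}, they also preserve $N$ modulo $V$.

Fix a transitive Lie algebra $\g$ of Killing fields. Since $dV^\flat=2V^\flat\wedge N^\flat$, the distribution $V^\perp$ is integrable, and $\g$ acts transitively on the one-dimensional space of leaves. By Lie's classification of finite-dimensional transitive Lie algebras of vector fields on the line (see \cite[Chapter~2]{Olver}), this space has a local coordinate $u$ such that
\begin{equation}\label{eqn:lie}
\{Ku\mid K\in\g\}=\{\text{polynomials in $u$ of degree at most $d$}\},\qquad d\in\{0,1,2\}.
\end{equation}
Up to changing the sign of $u$, we can write $V^\flat=z^{-2}du$ for a positive function $z$. Then $dV^\flat=2V^\flat\wedge d\log z$, so we may take $N=\grad\log z$. Since $D_X(\nu+N)$ lies in $P$ and $\nabla N$ is self-adjoint,
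\begin{equation}\label{eqn:nablaN}
\nabla_XN=-X+g(X,N)N+zb\,du(X)V
\end{equation}
for some function $b$. Equations \eqref{eqn:nablaV} and \eqref{eqn:nablaN} are a special case of those obtained in \cite{ACL} for cones with a parallel null plane.

Relative to $\hat g=z^2g$, the gradients of $u$ and $z$ are $V$ and $Z=N/z$, and the two equations become
\begin{equation}\label{eqn:hat}
\hat\nabla V=0,\qquad \hat\nabla Z=b\,du\otimes V.
\end{equation}
Let $\cF=\ker du\cap\ker dz$. The quotient $\bar\cF=\cF/\R V$ has rank $m=n-3$, and $g$ induces on it a positive definite scalar product. It carries the metric connection
\[
\bar\nabla_X[Y]=[\nabla_XY-g(X,Y)N]=[z\hat\nabla_X(Y/z)].
\]
By the first expression, $\bar\nabla$ is preserved by the local isometries of $g$.

\begin{lemma}\label{lemma:screen}
The connection $\bar\nabla$ is flat.
\end{lemma}
\begin{proof}
By \eqref{eqn:hat}, the fields $V$ and $Z$ commute, and their flows preserve $du$, $dz$ and $\hat g|_\cF$. We can thus choose fields $X_0,\dotsc,X_m$ commuting with $V$ and $Z$, such that $du(X_0)=1$ and $X_1,\dotsc,X_m$ are $\hat g$-orthonormal sections of $\cF$. Below, the indices $i,j,k$ run from $1$ to $m$. The classes $e_i=[zX_i]$ form an orthonormal frame of $\bar\cF$, with $\bar\nabla_Ve_i=\bar\nabla_Ze_i=0$. The curvature $\Omega$ of $\bar\nabla$ satisfies
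\[
g(\Omega(X,Y)e_j,e_k)=\hat R(X,Y,X_j,X_k)=\hat R(X_j,X_k,X,Y).
\]
By \eqref{eqn:hat}, $\hat R(X_j,X_k)$ annihilates $V$ and $Z$, so $\iota_V\Omega=\iota_Z\Omega=0$. By Cartan's formula, the connection matrix in the frame $\{e_i\}$ is invariant under the flows of $V$ and $Z$.

We will use the following observation three times. Suppose that $Zf=0$ and that $z^lf$ is invariant under local isometries, with $l\neq0$. Then $z^lf$ is constant, and applying $Z$ gives $f=0$.

First, $\Omega$ induces a two-form on $\bar\cF$, whose square norm $z^4\sum|\Omega(X_i,X_j)|^2$ is invariant. Hence $\Omega$ vanishes on $V^\perp\times V^\perp$.

Suppose that $\Omega\neq0$; by homogeneity, it vanishes nowhere. Set
\begin{gather*}
c_{ijk}=g(\Omega(X_0,X_i)e_j,e_k),\qquad c=\Bigl(\sum c_{ijk}^2\Bigr)^{1/2},\\
C=\frac1c\sum c_{ijk}\,e^i\otimes e^j\otimes e^k,\qquad \theta=zc\,du.
\end{gather*}
The functions $c_{ijk}$ are constant along $V$ and $Z$, and their cyclic sum vanishes by the first Bianchi identity. We have $|C|=1$ and
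\begin{equation}\label{eqn:Omega}
g(\Omega(X,Y)e,e')=\theta(X)\,C([Y],e,e'),\qquad X\in TM,\ Y\in\cF.
\end{equation}
These conditions determine $(\theta,C)$ up to a common sign, so the pair is preserved by local isometries up to sign.

We show that $C$ is parallel. Clearly, $\bar\nabla_VC=\bar\nabla_ZC=0$. The square norm of the restriction of $\bar\nabla C$ to $\bar\cF$ is the invariant function $z^2\sum|\bar\nabla_{X_i}C|^2$, so $\bar\nabla_{X_i}C=0$. Thus $\bar\nabla C=\theta\otimes C'$, and $|C'|^2=z^{-2}c^{-2}|\bar\nabla_{X_0}C|^2$ is invariant. Hence $C'=0$.

Being parallel, $C$ is annihilated by the curvature. Write $C(a,\cdot,\cdot)=g(C_a\cdot,\cdot)$. By \eqref{eqn:Omega}, each $C_a$ is a curvature endomorphism, so $[C_a,C_{a'}]=C_{C_aa'}$. Lemma~\ref{lemma:algebraic} gives $C=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:coordinates}
The functions $u,z$ are part of a coordinate system $(u,v,x,z)$ in which $V=\partial_v$ and $g$ is a Siklos metric $g_H$.
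\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:screen}, there are $\hat g$-orthonormal sections $Y_1,\dotsc,Y_m$ of $\cF$ with $\hat\nabla Y_i=\beta_i\otimes V$. The form $\hat g(Y_i,\cdot)$ has differential $\beta_i\wedge du$, so it is exact modulo $du$. Adding a multiple of $V$ to $Y_i$, we may assume that $\hat g(Y_i,\cdot)=dx_i$.

Then $\beta_i$ is a multiple of $du$, and therefore $V,Y_1,\dotsc,Y_m,Z$ commute. Choose $v$ with $Vv=1$ and $Y_iv=Zv=0$. In the coordinates $(u,v,x,z)$ these fields are $\partial_v$, $\partial/\partial x_i$ and $\partial_z$, and their $\hat g$-duals are $du$, $dx_i$ and $dz$. Thus $\hat g=\hat g_H$, where $H=\hat g(\partial_u,\partial_u)$ is independent of $v$ because $V$ is $\hat\nabla$-parallel.
\end{proof}

\begin{lemma}\label{lemma:profile}
After a change of coordinates, $H$ has the form \eqref{eqn:power} or \eqref{eqn:quadratic}.
\end{lemma}
\begin{proof}
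We work on a coordinate box, and begin by writing down the Killing equation. Let $K\in\g$, with $Ku=\xi(u)$ and $[K,V]=-2cV$, where $c$ is constant. Taking the Lie derivative of $V^\flat=z^{-2}du$ gives $Kz=\eta z$, with $\eta=\frac12\xi'+c$. So $\Lie_K\hat g=2\eta\hat g$. The components of this equation along $(\partial_i,\partial_j)$ and $(\partial_u,\partial_i)$ give
\[
K=\xi\partial_u+\langle\eta y+Fx+w,\partial_y\rangle+\bigl(2cv-\tfrac12\eta'|y|^2-\langle w',x\rangle+e\bigr)\partial_v,
\]
where $F\in\lie{so}(m)$ is constant, $w=w(u)\in\R^m$ and $e=e(u)$. By \eqref{eqn:lie} we have $\eta''=0$, so the component along $(\partial_u,\partial_u)$ reads
\begin{equation}\label{eqn:master}
\xi\,\partial_uH+\langle\eta y+Fx+w,\partial_yH\rangle+2(\xi'-\eta)H=2\langle w'',x\rangle-2e'.
\end{equation}

We next show that $H$ is quadratic in $x$. Fix $u_0$, and let $\g_0$ be the subalgebra of $\g$ defined by $\xi(u_0)=0$. Sending $K$ to $\langle\eta(u_0)y+Fx+w(u_0),\partial_y\rangle$ defines a homomorphism from $\g_0$ to the Lie algebra $\lie{sim}(m)$ of similarities of $\R^m$, acting isometrically on the Riemannian hyperbolic space $\R^m\times\R_+$. Let $\lie l$ be its image. The group generated by $\lie l$ has an open orbit. This orbit is complete, hence it is the whole hyperbolic space.

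Choose $L\in\lie l$ with $\eta(u_0)=1$. As $\id+F$ is invertible, $L$ fixes a point $x_0\in\R^m$. Write $\lie{sim}(m)=\lie k\oplus\R^m$, where $\lie k$ is the stabilizer of $x_0$. The eigenvalues of $\ad L$ are imaginary on $\lie k$ and have real part $-1$ on $\R^m$. Therefore,
\[
\lie l=(\lie l\cap\lie k)\oplus(\lie l\cap\R^m).
\]
At the point $(x_0,1)$ the elements of $\lie k$ are multiples of $\partial_z$, so transitivity forces $\R^m\subset\lie l$. Hence every translation lies in $[L,\lie l]$, and is the image of a commutator in $\g_0$. Such a commutator has $\xi(u_0)=\xi'(u_0)=0$, so \eqref{eqn:master} shows that, at $u=u_0$, each $\partial H/\partial x_i$ is an affine function of $x$ alone. Since $u_0$ is arbitrary,
\[
H=\langle B(u)x,x\rangle+\langle l(u),x\rangle+h(u,z),
\]
with $B(u)$ symmetric.

We remove the linear term by the substitution $x\mapsto x+\zeta(u)$, $v\mapsto v-\langle\zeta',x\rangle$, where $2\zeta''=2B\zeta+l$. This does not affect \eqref{eqn:lie}. Similarly, adding a function of $u$ to $v$ changes $h$ by an arbitrary function of $u$. It therefore suffices to determine $B$ and $q=z\partial_zh$. Taking the quadratic part of \eqref{eqn:master} in $x$, and applying $z\partial_z$ to \eqref{eqn:master}, we obtain
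\begin{equation}\label{eqn:Bq}
\xi B'+2\xi'B+[B,F]=0,\qquad \xi\,\partial_uq+\eta(z\partial_zq-2q)+2\xi'q=0.
\end{equation}

Suppose that $d=0$ in \eqref{eqn:lie}. By transitivity, some $K\in\g$ has $\xi=0$ and $\eta=1$, whence $q=2\gamma(u)z^2$. An element with $\xi=1$ then gives $\gamma'=0$ and $B'=[F,B]$. So $H$ has the form \eqref{eqn:quadratic}; the condition $B\neq\gamma\id$ follows from $W\neq0$ and \eqref{eqn:Wsiklos}.

Suppose that $d\geq1$. An element with $\xi=u-u_0$ gives $2B+[B,F]=0$ at $u_0$. Multiplying by $B$ and taking the trace, we get $B(u_0)=0$. Thus $B=0$, and $q$ is not identically zero because $W\neq0$. Let $K_1,K_2\in\g$ have $\xi_1=1$, $\xi_2=u$. Then $\eta_1,\eta_2$ are constant, so $[K_1,K_2]$ has $\xi=1$ and $\eta=0$, and \eqref{eqn:Bq} gives $\partial_uq=0$. For $K_2$, equation \eqref{eqn:Bq} becomes
\[
\eta_2(z\partial_zq-2q)+2q=0.
\]
Hence $\eta_2\neq0$, and $q$ is a nonzero multiple of $z^s$, where $s=2-2/\eta_2\neq2$. So we may take $H$ to be a nonzero multiple of $z^s$, or of $\log z$ if $s=0$. Rescaling $u$ and $v$ by reciprocal factors, we obtain \eqref{eqn:power}.
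\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a locally homogeneous Lorentzian manifold of dimension $n\geq3$. Some open subset of $M$ carries a Killing spinor if and only if, after multiplying $g$ by a positive constant, $M$ is locally isometric to one of the following:
\begin{enumerate}
\item de Sitter or anti-de Sitter space;
\item the Einstein-Sasaki manifold $M_\cB$ over a homogeneous bounded domain $\cB\subset\C^{(n-1)/2}$, with $n$ odd;
\item the Siklos metric with $H=\pm z^s$, $s\in\R\setminus\{0,2\}$, or $H=\pm\log z$;
\item the Siklos metric with $H=\langle e^{uF}Be^{-uF}x,x\rangle+\gamma z^2$, where $\gamma\in\R$, $F\in\lie{so}(n-3)$ and $B\neq\gamma\id$ is symmetric.
\end{enumerate}
In the last two cases, every Killing spinor is given by Lemma~\ref{lemma:siklosspinors}, and the metric is Einstein if and only if $H=\pm z^{n-1}$, respectively $\Tr B=(n-3)\gamma$.
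\end{theorem}
\begin{proof}
Suppose that a Killing spinor exists. If $W=0$, we are in the first case. Otherwise, Lemma~\ref{lemma:dichotomy} applies. Alternative (a) leads to the second case by Lemma~\ref{lemma:sasaki}, and alternative (b) to the third or fourth by Lemmas~\ref{lemma:coordinates} and~\ref{lemma:profile}. This identifies the metric near one point, hence near every point by local homogeneity.

Conversely, in the first case the connection $\nabla_X-\lambda X\cdot{}$ with $4\lambda^2=\kappa$ has curvature $\sigma(W)=0$, so Killing spinors exist locally. The other cases were treated in Section~\ref{sec:construction}, and the Einstein condition in Proposition~\ref{prop:examples}.

Finally, let $\psi$ be a Killing spinor in one of the last two cases. The scalar curvature forces $\lambda=\pm i/2$. By \eqref{eqn:Wsiklos}, $\partial_v$ lies in $S\cap\cN$. So alternative (b) holds and the Dirac current is a multiple of $\partial_v$. By \eqref{eqn:nullcurrent}, $\partial_v\cdot\psi=0$. The field $\partial_v$ satisfies \eqref{eqn:nablaV} with $N=z\partial_z$, so
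\[
0=\nabla_X(\partial_v\cdot\psi)=g(\partial_v,X)\,(N\cdot\psi-2\lambda\psi)
\]
for all $X$. Thus $\psi$ satisfies \eqref{eqn:projections}. Since a Killing spinor is determined by $\lambda$ and its value at a point, $\psi$ is one of the spinors of Lemma~\ref{lemma:siklosspinors}.
\end{proof}

Theorem~\ref{thm:main} applies in particular to every Lorentzian solvmanifold, standard or not. Reading off the list, we obtain a Lorentzian counterpart of \cite[Corollary~1.3]{CRS}, and a short answer in dimension four.

\begin{corollary}
A locally homogeneous Lorentzian manifold of dimension $n\geq3$ with a Killing spinor for which $\lambda$ is real has constant positive curvature. A locally homogeneous Lorentzian Einstein four-manifold with a Killing spinor either has constant curvature, or is locally homothetic to a Kaigorodov metric, $H=\pm z^3$.
\end{corollary}

\end{document}
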